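\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\let\Re\undefined
\DeclareMathOperator{\Re}{\mathrm{Re}}

\begin{document}

\title{Bounding the Crouzeix ratio with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_N$ be the supremum of the Crouzeix ratios of $N\times N$ matrices.
Malman, Mashreghi, O'Loughlin and Ransford proved that $C_N<1+\sqrt2$,
and several recent proofs of Crouzeix's conjecture give $C_N\le2$.
We present a shorter proof of the sharp bound, and hence of the strict
inequality. It consists of evaluating one quadratic form, with
non-negative real part, at one explicit function, and taking an infimum.
\end{abstract}

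\keywords{Matrix, numerical range, Crouzeix ratio, Cauchy integral}
\subjclass[2020]{15A60, 47A12, 47A25}

\maketitle

\section{Introduction}\label{S:intro}

Equip $\CC^N$ with its usual inner product, linear in the first variable,
and the matrix algebra $M_N(\CC)$ with the corresponding operator norm.
The \emph{numerical range} of $A\in M_N(\CC)$ is
\[
W(A):=\{\langle Ax,x\rangle: x\in\CC^N,\ \|x\|=1\}.
\]
This set is compact, it contains the eigenvalues of $A$, and it is convex
by the Toeplitz--Hausdorff theorem. We are concerned with the
\emph{Crouzeix ratio}
\[
\psi(A):=\sup\{\|p(A)\|: p\in\CC[z],\ |p|\le1\text{ on }W(A)\},
\]
and with the constants $C_N:=\sup\{\psi(A):A\in M_N(\CC)\}$.

The finiteness of $\psi(A)$ is due to Delyon and Delyon \cite{DD99}.
Crouzeix \cite{Cr04} found that $C_2=2$ and conjectured that $C_N\le2$ for
all $N$. He later obtained $C_N\le11.08$ \cite{Cr07}, which he and Palencia
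lowered to $C_N\le1+\sqrt2$ \cite{CP17}. Malman, Mashreghi, O'Loughlin and
Ransford \cite[Theorem~1.1]{MMOR} then proved that
\begin{equation}\label{E:strict}
C_N<1+\sqrt2\qquad(N\ge1).
\end{equation}
Their argument starts from the pointwise bound $\psi(A)<1+\sqrt2$ of
\cite{MMOR24}, and makes it uniform by means of semicontinuity, compactness
and induction on~$N$.

The conjecture itself was settled in 2026 by Jin \cite{Ji26} and,
independently, by Lorist and Schwenninger \cite{LS26}. OpenAI \cite{OA26}
extended the bound to matrix-valued polynomials, using the exterior
conformal map and norm estimates for Faber series. An account of that work,
with references to further proofs by Luo and by OpenAI, is given in
\cite{PT26}. Thus the statement below is known, and the contribution of
this note is its proof.

\begin{theorem}\label{T:main}
For every $N\ge1$ we have $C_N\le2$. In particular, $C_N<1+\sqrt2$.
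\end{theorem}

The shortest earlier proof that we know, and the closest to ours, is that
of Lorist and Schwenninger; Crouzeix and Greenbaum \cite{CG26} give a
version of it without dilations. It attaches a bounded sequence $(m_n)$ to
the powers of a function $f$ and a singular vector of $f(A)$, and then
proceeds in four steps. A completion of squares bounds
$\|f(A)\|m_n-m_{n+1}$ below in terms of an error vector; a telescoping
series turns this into a bound for $m_1$; a second estimate bounds the
error vector in terms of $m_1$; and the two bounds are compared.

From \cite{LS26} we take the quantities $m_n$, and the idea of playing their
boundedness against the fact that $f(A)$ commutes with the resolvent
of~$A$. What is new is the test function \eqref{E:test}. Expanding a
quadratic form at this function gives a single inequality, \eqref{E:key},
which replaces all four steps. There is no error term to estimate and no
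series to sum. Apart from the facts about $W(A)$ recalled above, we need
only Cauchy's formula on a polygon.

The quadratic form is introduced in \S\ref{S:form}, and the theorem is
proved in \S\ref{S:proof}. Some comments, including the precise link with
\cite{LS26}, are collected in \S\ref{S:remarks}.

\section{Positivity of the Cauchy integral}\label{S:form}

Let $A\in M_N(\CC)$, and let $\Gamma$ be the positively oriented boundary of
a convex polygon whose interior contains $W(A)$. For continuous functions
$u,v:\Gamma\to\CC^N$, define the sesquilinear form
\[
[u,v]:=\frac1{2\pi i}\int_\Gamma
\bigl\langle(zI-A)^{-1}u(z),\,v(z)\bigr\rangle\,dz.
\]
Vectors in $\CC^N$ are regarded as constant functions. Cauchy's formula
says that
\begin{equation}\label{E:cauchy}
[px,y]=\langle p(A)x,y\rangle\qquad(p\in\CC[z],\ x,y\in\CC^N).
\end{equation}
If $B$ is a polynomial in $A$, then it commutes with $(zI-A)^{-1}$, so
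\begin{equation}\label{E:move}
[u,gB^*v]=[\overline gBu,v]\qquad(g\in C(\Gamma)).
\end{equation}

The numerical range enters through the next lemma. This is the familiar
positivity of the double-layer potential \cite{DD99,Cr07}.

\begin{lemma}\label{L:pos}
We have $\Re[u,u]\ge0$ for all continuous $u:\Gamma\to\CC^N$. Also,
$\Re[gx,gx]\le\|x\|^2$ whenever $x\in\CC^N$ and $g\in C(\Gamma)$ satisfies
$|g|\le1$.
\end{lemma}

\begin{proof}
Away from the vertices, $dz=i\nu\,|dz|$, where $\nu$ is the outward unit
normal at $z$. Put $\xi:=(zI-A)^{-1}u(z)$, and write
$\langle A\xi,\xi\rangle=\lambda\|\xi\|^2$ with $\lambda\in W(A)$. As
$\lambda$ lies in the polygon, which is convex,
\[
\Re\bigl(\nu\langle\xi,u(z)\rangle\bigr)
=\Re\bigl(\nu\,\overline{(z-\lambda)}\bigr)\|\xi\|^2\ge0.
\]
Integration gives $\Re[u,u]\ge0$. For the second assertion, apply the first
to $u:=(1-|g|^2)^{1/2}x$, for which $[u,u]=\|x\|^2-[gx,gx]$ by
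\eqref{E:cauchy} and \eqref{E:move}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We first prove the bound on a polygon, and then shrink the polygon to
$W(A)$. Keep $A$ and $\Gamma$ as in \S\ref{S:form}, and let $\cP$ be the set
of polynomials of modulus at most $1$ on $\Gamma$. Note that $\cP$ is closed
under multiplication.

\begin{proposition}\label{P:polygon}
If $f\in\cP$, then $\|f(A)\|\le2$.
\end{proposition}

\begin{proof}
Let $T:=f(A)$ and $\kappa:=\|T\|$, and choose a unit vector $y$ with
$TT^*y=\kappa^2y$. Define
\[
a(h):=\Re\bigl[\overline h\,h(A)y,\,y\bigr]\qquad(h\in\cP).
\]
If $L:=\frac1{2\pi}\int_\Gamma\|(zI-A)^{-1}\|\,|dz|$, then $\|h(A)\|\le L$
by Cauchy's formula, whence $|a(h)|\le L^2$. So $m:=\inf_{h\in\cP}a(h)$ is
finite.

Given $h\in\cP$, put $w:=h(A)y$ and consider $u:=u_1+u_2+u_3$, where
\begin{equation}\label{E:test}
u_1:=y,\qquad u_2:=-\tfrac12fT^*y,\qquad u_3:=\overline h\,w.
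\end{equation}
We expand $\Re[u,u]$ into nine terms. By \eqref{E:cauchy},
Lemma~\ref{L:pos} and the equality $\|T^*y\|=\kappa$, the diagonal terms
satisfy
\[
[u_1,u_1]=1,\qquad \Re[u_2,u_2]\le\tfrac14\kappa^2,\qquad
\Re[u_3,u_3]\le\|w\|^2.
\]
Three more terms are evaluated by \eqref{E:cauchy}, once \eqref{E:move} has
been used to bring $h$ into the first argument:
\begin{align*}
[u_2,u_1]&=-\tfrac12\langle TT^*y,y\rangle=-\tfrac12\kappa^2,\\
[u_1,u_3]&=\langle h(A)y,w\rangle=\|w\|^2,\\
[u_2,u_3]&=-\tfrac12\langle h(A)TT^*y,w\rangle=-\tfrac12\kappa^2\|w\|^2.
\end{align*}
By \eqref{E:move}, the last three are multiples of values of $a$:
\begin{align*}
\Re[u_3,u_1]&=a(h),\\
\Re[u_1,u_2]&=-\tfrac12\Re\bigl[\overline f\,Ty,\,y\bigr]=-\tfrac12a(f),\\
\Re[u_3,u_2]&=-\tfrac12\Re\bigl[\overline{fh}\,Th(A)y,\,y\bigr]
=-\tfrac12a(fh).
\end{align*}
The sum of all nine is $\Re[u,u]\ge0$, and therefore
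\begin{equation}\label{E:key}
a(h)\ge\frac{a(f)+a(fh)}2
+\Bigl(\frac{\kappa^2}4-1\Bigr)\bigl(1+2\|w\|^2\bigr).
\end{equation}
If $\kappa>2$, this gives $a(h)\ge m+(\kappa^2/4-1)$ for every $h\in\cP$,
which is incompatible with the definition of $m$. Hence $\kappa\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $A\in M_N(\CC)$, let $p$ be a polynomial with $|p|\le1$ on $W(A)$, and
let $\epsilon>0$. Choose $\delta>0$ so that $|p|\le1+\epsilon$ on the
$\delta$-neighbourhood of $W(A)$, which is a convex set. Cover $W(A)$ by
finitely many open squares of diameter $\delta$ centred at points of $W(A)$.
Their closed convex hull is a polygon that lies in this neighbourhood and
contains $W(A)$ in its interior. Proposition~\ref{P:polygon}, applied to
$f:=p/(1+\epsilon)$, yields $\|p(A)\|\le2(1+\epsilon)$. As $\epsilon$, $p$
and $A$ are arbitrary, $C_N\le2$.
\end{proof}

\section{Concluding remarks and questions}\label{S:remarks}

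(1) As is well known, the bound is attained for each $N\ge2$. The matrix
$A$ whose only non-zero entry is a $2$ in position $(1,2)$ has norm $2$, and
$W(A)$ is the closed unit disk. Thus $C_N=2$ for all $N\ge2$.

(2) The bound passes to a bounded operator $S$ on any Hilbert space by a
standard reduction (cf.\ \cite{Cr07}). Given a vector $x\ne0$ and a
polynomial $p$ of degree $d$, let $A$ be the compression of $S$ to the span
of $x,Sx,\dots,S^dx$. Then $p(S)x=p(A)x$ and $W(A)\subset W(S)$, so
$\|p(S)x\|\le2\|x\|\sup_{W(S)}|p|$.

(3) The number $m_n$ of \cite{LS26} is, in our notation,
$\Re[\overline f^{\,n}T^nx,x]$, where $x=T^*y/\kappa$. By \eqref{E:move} it
equals $a(f^n)$. The sum $u_1+u_2$ is the counterpart of the error vector
in \cite{LS26}, but we never need to bound it separately, and its
coefficient is $1/2$ rather than $1/\kappa$. With this choice the three
values of $a$ enter the expansion with weights $1,-\frac12,-\frac12$. These
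add up to zero, which is why the size of $m$ is irrelevant. The same choice
makes all the remaining terms combine into a multiple of $4-\kappa^2$.

(4) Our argument uses the fact that the values of $f$ and $h$ are scalars,
and it does not give the theorem of \cite{OA26} on matrix-valued
polynomials. Can that theorem also be proved with a single test function?

\end{document}
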